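\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\hg}{\widehat{g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Circle actions on compact self-dual four-manifolds]{Hyperbolic monopoles and
circle actions on compact self-dual four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
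\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
Let a circle act conformally on a compact self-dual four-manifold which is not
conformally flat. We prove that the signature is at least the number of fixed points
with weights $(1,1)$, and that equality holds precisely when the metric comes from a
monopole on a convex cocompact hyperbolic three-orbifold. It follows that LeBrun's
hyperbolic construction gives \emph{all} such manifolds with a semi-free circle action,
whatever their scalar curvature or intersection form. We also determine the orbit
spaces of these semi-free actions.}
\end{quote}

\section*{Introduction}

A nowhere zero Killing vector field on a four-manifold defines, locally, a harmonic
morphism with one-dimensional fibres \cite{Bry}. This is the first of the four types of
twistorial harmonic morphism found by Pantilie and Wood \cite{PanWoo}. On a self-dual
manifold it is described by the correspondence of Jones and Tod \cite{JonTod}: the
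quotient is an Einstein--Weyl space, and the metric is recovered from a monopole on that
space. Locally, any Einstein--Weyl space and any positive monopole can occur. The global
problem is to decide which of them come from \emph{compact} self-dual manifolds.

LeBrun \cite{LeB-jdg} obtained self-dual metrics on $n\CP^2$ from monopoles on
hyperbolic space, and the construction extends to convex cocompact hyperbolic
three-manifolds (\cite{LeB-ruled}, \cite{Kim}). The resulting circle actions are
semi-free, that is, free away from their fixed points. Conversely, LeBrun
\cite{LeB-sym} showed that, apart from conformally flat cases, a compact self-dual
manifold with a semi-free circle action arises in this way if it has nonnegative scalar
curvature or a positive definite intersection form (see also \cite{Kim}). The
construction itself yields many manifolds with neither property. For actions of a
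two-torus, there is Fujiki's characterisation \cite{Fuj} of the metrics of Joyce
\cite{Joy}. Circle actions which are not semi-free give further examples; see
\cite{Hon}.

In this paper we prove a sharp inequality for \emph{arbitrary} circle actions and
classify the case of equality. Call an isolated fixed point a \emph{Hopf point} if, in
complex coordinates compatible with the orientation, the action near it is scalar
multiplication on $\C^2$. We show (Theorem \ref{thm:main}) that, on a compact self-dual
manifold $M^4$ which is not conformally flat, the signature satisfies
\[
\tau(M)\geq\text{the number of Hopf points},
\]
with equality if and only if the metric is given by the hyperbolic construction, over an
orbifold in general. For a semi-free action the opposite inequality holds for
topological reasons. Hence the classification of \cite{LeB-sym} is true with no
hypothesis on curvature or topology (Corollary \ref{cor:semifree}). We do not classify
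the actions for which the inequality is strict, though we obtain a second restriction on
their weights (Proposition \ref{prop:second}).

The proof keeps the Einstein--Weyl space and changes the monopole, so as to remove its
poles at the Hopf points. It then applies a divergence identity, due to Tod \cite{Tod}
and Gauduchon \cite{Gau} for closed Einstein--Weyl manifolds. The strategy of varying
the monopole should be credited to LeBrun's work, and we claim little novelty for
semi-free actions all of whose isolated fixed points are Hopf points. What is new is the
treatment of the other fixed points. At these the Einstein--Weyl space is singular, and
we show that the resulting change in the boundary terms has a definite sign.

In Section \ref{section:facts} we recall the facts that we need. In Section
\ref{section:gauge} we give the divergence identity and evaluate its boundary term for
linear actions. Section \ref{section:ends} describes the ends of the quotient, and in
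Section \ref{section:monopole} we construct the new monopole. The main result is proved
in Section \ref{section:main}. Finally, in Section \ref{section:constr}, we show that
the orbit spaces of the semi-free actions are exactly the compact oriented irreducible
three-manifolds with nonempty boundary whose fundamental group contains no $\Z^2$.

\section{Some facts on circle actions on self-dual four-manifolds}\label{section:facts}

We work in the smooth category. Throughout, $M^4$ is a connected oriented compact
manifold without boundary, endowed with a conformal structure which is \emph{self-dual},
that is, $W^-=0$. Then $12\pi^2\tau(M)=\int_M|W^+|^2$ (see \cite{AtHiSi}). Thus
$\tau(M)>0$ unless $M^4$ is conformally flat.

Let $S^1=\R/2\pi\Z$ act effectively and conformally on $M^4$, with generator $X$. By
averaging, we choose an invariant metric $g$ in the conformal class. The fixed set $F$
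consists of finitely many points and closed orientable surfaces.

\begin{defn}
Let $p$ be an isolated fixed point. Identify $T_pM$ with $\C^2$, preserving the metric
and the orientation, so that the action is
$(z_1,z_2)\mapsto(e^{\mathrm{i}a\phi}z_1,e^{\mathrm{i}b\phi}z_2)$. The coprime nonzero
integers $a=a_p$ and $b=b_p$ are the \emph{weights} of $p$; they are defined up to order
and a common sign. We call $p$ \emph{positive} if $ab>0$, \emph{negative} if $ab<0$, and
a \emph{Hopf point} if $ab=1$. The numbers of such points are denoted by $n_+$, $n_-$
and $n$, respectively.
\end{defn}

\begin{prop}[\cite{AtiSin}]\label{prop:G}
With $p$ running over the isolated fixed points and $\Sigma$ over the fixed surfaces,
\begin{equation}\label{e:G}
\tau(M)=n_+-n_-\,,\qquad \sum_p\frac1{a_pb_p}=\sum_\Sigma\Sigma\cdot\Sigma\,,\qquad
3\tau(M)=\sum_p\frac{a_p^2+b_p^2+1}{a_pb_p}\;.
\end{equation}
\end{prop}
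\begin{proof}
The $G$-signature theorem gives the identity of meromorphic functions
\[
\tau(M)=\sum_p\coth(a_pz)\coth(b_pz)-\sum_\Sigma\frac{\Sigma\cdot\Sigma}{\sinh^2z}\;.
\]
Letting $z\to+\infty$ gives the first formula. The coefficients of $z^{-2}$ and $z^0$ at
$z=0$ give the other two.
\end{proof}

Put $M^*=M\setminus F$ and $N^*=M^*/S^1$. Both are connected, and $N^*$ is an orbifold.
We identify tensors on $N^*$ with basic tensors on $M^*$. An integral over $N^*$ is then
$1/2\pi$ times the corresponding integral over $M^*$. Write
\begin{equation}\label{e:KK}
\hg=|X|_g^{-2}\,g=h+\theta^2,\qquad\theta=\hg(X,\cdot)\,,
\end{equation}
where $h$ is a metric on $N^*$. We orient $N^*$ so that $\theta\wedge\vol_h$ is
positive. The projection $(M^*,\hg)\to(N^*,h)$ is a Riemannian submersion with geodesic
fibres, and so a harmonic morphism (see \cite{BaiWoo}). In particular, $\hg$ and $h$
have the same Laplacian on invariant functions. Our sign convention is
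$\Delta=\dv\circ\,\dif$.

Recall that a Weyl connection $D$ has \emph{Lee form} $\alpha$ with respect to $h$ if
$Dh=-2\alpha\otimes h$. It is \emph{Einstein--Weyl} if the symmetric trace-free part of
its Ricci tensor vanishes. The following result is local; we use the conventions of
\cite[\S5]{PanWoo}.

\begin{thm}[\cite{JonTod}; see also \cite{CalPed}]\label{thm:JT}
The Weyl connection $D$ on $N^*$ whose Lee form with respect to $h$ is
\begin{equation}\label{e:Lee}
\alpha=-*\dif\theta
\end{equation}
is Einstein--Weyl.
\end{thm}

\section{Gauduchon gauges on the quotient}\label{section:gauge}

Let $S$ be the symmetric part of $\nabla\alpha$, where $\nabla$ is the Levi-Civita
connection of $h$. In dimension three, the Einstein--Weyl equation reads
\begin{equation}\label{e:EW}
\Ric-S+\alpha\otimes\alpha=\Lambda\,h
\end{equation}
for some function $\Lambda$. The metric $h$ is a \emph{Gauduchon gauge} for $D$ if
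$\dv\alpha=0$. By \eqref{e:Lee}, this holds for the metric $h$ of \eqref{e:KK}.

\begin{lem}[cf.\ \cite{Tod}, \cite{Gau}]\label{lem:Tod}
In any Gauduchon gauge, the one-form $Y=S(\alpha^\sharp,\cdot)-\frac12\Lambda\alpha$
satisfies $\dv Y=|S|^2$.
\end{lem}
\begin{proof}
Let $s$ be the scalar curvature of $h$. The trace of \eqref{e:EW} is
\begin{equation}\label{e:trace}
s+|\alpha|^2=3\Lambda\,,
\end{equation}
and its divergence is $\frac12\dif s-\dv S+\nabla_{\alpha^\sharp}\alpha=\dif\Lambda$.
Evaluating this on $\alpha^\sharp$ and using \eqref{e:trace}, we obtain
$(\dv S)(\alpha^\sharp)=\frac12\dif\Lambda(\alpha^\sharp)$. Hence
$\dv Y=\langle S,\nabla\alpha\rangle=|S|^2$.
\end{proof}

For a positive function $u$ on $N^*$, put
\[
h_u=u^2h\,,\qquad\alpha_u=\alpha-\dif\log u\,.
\]
Then $\alpha_u$ is the Lee form of $D$ with respect to $h_u$. We write $S_u$,
$\Lambda_u$ and $Y_u$ for the objects defined by $(h_u,\alpha_u)$. We also define
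\[
\LL u=\Delta u-\langle\alpha,\dif u\rangle=\dv(\dif u-u\alpha)\,.
\]
Locally, $\LL u=0$ is the condition for $*(\dif-\alpha)u$ to be the curvature of a
connection, that is, for $u$ to define a monopole. We also regard $\LL$ as an elliptic
operator on $(M^*,\hg)$. It has no term of order zero, so the maximum principle applies
to it.

\begin{lem}\label{lem:gauge}
For a positive function $u$ on $N^*$, the following assertions are equivalent:

{\rm (i)} $\LL u=0$;

{\rm (ii)} $h_u$ is a Gauduchon gauge for $D$;

{\rm (iii)} the self-dual two-form $\omega$ on $M^*$ with $\iota_X\omega=\dif u$ is
closed.
\end{lem}
\begin{proof}
The divergence of $\alpha_u$ with respect to $h_u$ is
$u^{-3}\dv(u\alpha_u)=-u^{-3}\LL u$. Also $\omega=\theta\wedge\dif u+*\dif u$, so
$\dif\omega=\dif\theta\wedge\dif u+\dif*\dif u=(\LL u)\vol_h$ by \eqref{e:Lee}.
\end{proof}

\begin{exm}[The linear models]\label{exm:model}
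Let $S^1$ act on flat $\C^2\setminus\{0\}$ with weights $(a,b)$. Put $r=|z|$ and
$t=-\log r$. Formulae \eqref{e:KK} and \eqref{e:Lee} define $\hg$, $\theta$, $h$ and
$\alpha$, and Theorem \ref{thm:JT} applies. All these objects are invariant under
dilations, that is, under translations in $t$.
\end{exm}

By the \emph{flux} of a one-form $Z$ through $\{t=T\}$ we mean the integral of $*Z$ over
this surface in the quotient, co-oriented by $\dif t$.

\begin{lem}\label{lem:model}
The linear model with weights $(a,b)$ has the following properties.

{\rm (i)} The flux of $\alpha$ is $-2\pi/ab$, and the flux of $Y$ is
$2\pi(a^2+b^2)/ab$.

{\rm (ii)} Let $w=|a||z_1|^2+|b||z_2|^2$ if $ab>0$, and let
$w=r^{-4}\bigl(|a||z_1|^2+|b||z_2|^2\bigr)$ if $ab<0$. Then $\LL w=0$.

{\rm (iii)} If $ab=1$, then $h=\dif t^2+\frac14g_{S^2}$ and $\alpha=-2\,\dif t$, where
$g_{S^2}$ is the metric of the unit sphere.
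\end{lem}
\begin{proof}
(i) The flux of $Y$ is independent of $T$. Hence $S=0$ by Lemma \ref{lem:Tod}, and
$Y=-\frac12\Lambda\alpha$. To find $\Lambda$, put
\[
y=|z_2|^2/r^2,\qquad m=a^2(1-y)+b^2y\,,\qquad\ell=|X|=r\sqrt m\,.
\]
In the flat metric, $|\dif\ell|^2=a^2+b^2-a^2b^2/m$ and $\Delta\ell^2=4(a^2+b^2)$.
Therefore $\hg=\ell^{-2}g$ has scalar curvature
\[
\widehat s=3\Delta\ell^2-18|\dif\ell|^2=18a^2b^2/m-6(a^2+b^2)\,.
\]
The two-form $\dif X^\flat$ has flat squared norm $4(a^2+b^2)$, and it is the orthogonal
sum of $2\ell\,\dif\ell\wedge\theta$ and $\ell^2\dif\theta$. Hence
\[
|\alpha|_h^2=|\dif\theta|_h^2=4(a^2+b^2)-4|\dif\ell|^2=4a^2b^2/m\,.
\]
O'Neill's formula $\widehat s=s-\frac12|\alpha|^2$, together with \eqref{e:trace}, now
gives
\[
\Lambda=8a^2b^2/m-2(a^2+b^2)\,.
\]

With $\phi_j=\arg z_j$, we have
$\theta=m^{-1}\bigl(a(1-y)\dif\phi_1+by\,\dif\phi_2\bigr)$, and so
\[
\theta\wedge\dif\theta=ab\,m^{-2}\,\dif\phi_1\wedge\dif y\wedge\dif\phi_2\,.
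\]
Our conventions orient $\{t=T\}\subseteq\C^2$ as the boundary of a ball, and
$\dif\phi_1\wedge\dif y\wedge\dif\phi_2$ is positive for this orientation. As
$*\alpha=-\dif\theta$, the flux of $f(y)\alpha$ is $-2\pi ab\int_0^1fm^{-2}\dif y$, for
any function $f$. Assertion (i) follows from
\[
\int_0^1\frac{\dif y}{m^2}=\frac1{a^2b^2}\,,\qquad
\int_0^1\frac{\dif y}{m^3}=\frac{a^2+b^2}{2a^4b^4}\;.
\]

(ii) If $ab>0$, then $\dif w=\iota_X\omega$ for a constant multiple $\omega$ of the
K\"ahler form, and Lemma \ref{lem:gauge} applies. The map
$(z_1,z_2)\mapsto r^{-2}(z_1,\bar z_2)$ is conformal, preserves the orientation, and
changes the weights from $(a,b)$ to $(a,-b)$. This gives the case $ab<0$.

(iii) The Hopf fibration is a Riemannian submersion onto the sphere of radius $\frac12$,
and $\dif\theta$ is twice its area form. The sign of $\alpha$ is given by (i).
\end{proof}

\section{The quotient near the fixed points}\label{section:ends}

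We return to the compact manifold $M^4$. Let $t$ be an invariant smooth function on
$M^*$ which equals $-\log\dist_g(\cdot,F)$ near $F$. For large $t_0$, the set
$\{t\geq t_0\}$ has one component for each component of $F$. We call these components,
and their quotients, the \emph{ends}. We shall increase $t_0$ finitely many times
without comment. A tensor on an end is $O(e^{-\beta t})$ if it, and each of its
covariant derivatives, has norm bounded by a constant multiple of $e^{-\beta t}$. Norms
and derivatives are taken with respect to $\hg$ or $h$.

\begin{lem}\label{lem:ends}
{\rm (i)} On the end at an isolated fixed point, in normal coordinates, $\hg$, $\theta$,
$h$ and $\alpha$ differ by $O(e^{-2t})$ from those of the linear model with the same
weights.

{\rm (ii)} The end of $N^*$ at a fixed surface $\Sigma$ is the manifold
$\Sigma\times[t_0,\infty)$. If $k$ is the metric induced by $g$ on $\Sigma$, then
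\[
h=\dif t^2+e^{2t}k+O(e^{-2t})\,,\qquad\alpha=O(e^{-2t})\,,\qquad
\Ric=-2h+O(e^{-2t})\,.
\]
\end{lem}
\begin{proof}
(i) In normal coordinates the action is linear. The difference between $g$ and the flat
metric has $j$-th derivatives bounded by multiples of $r^{2-j}$, for every $j\geq0$.
This is the assertion for $\hg$ and $\theta$, and the rest follows.

(ii) As the action is effective, it rotates the normal planes of $\Sigma$ with weight
one. Take Fermi coordinates $(x^1,x^2,\rho e^{\mathrm{i}\phi})$, with
$X=\partial_\phi$ and $\rho=e^{-t}$. By the Gauss lemma,
\[
g=\dif\rho^2+k_\rho+f^2\theta^2,\qquad\theta=\dif\phi+A_\rho\,,
\]
where $k_\rho$ and $A_\rho$ involve only $\dif x^1$ and $\dif x^2$. The functions
$g(\partial_i,\partial_j)$, $g(X,\partial_i)$ and $g(X,X)$ are smooth and invariant, so
they are smooth functions of $(x,\rho^2)$. The last two vanish on $\Sigma$, and
$g(X,X)/\rho^2\to1$ there. Thus $k_\rho$, $A_\rho$ and $f^2/\rho^2$ are smooth in
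$(x,\rho^2)$, with $f^2/\rho^2=1$ at $\rho=0$.

The first two estimates follow from $h=f^{-2}(\dif\rho^2+k_\rho)$ and
$\dif\theta=\dif A_\rho$. The third holds because $\dif t^2+e^{2t}k$ has sectional
curvatures $-1+O(e^{-2t})$.
\end{proof}

It follows that, for $\LL$, the interior Schauder estimates and Harnack's inequality
\cite{GilTru} hold on balls of a fixed radius in the ends, with uniform constants. At an
isolated fixed point we apply them on $M^*$, where the end is $S^3\times[t_0,\infty)$.

\begin{lem}\label{lem:barriers}
For $t\geq t_0$ we have the following.

{\rm (i)} At a fixed surface, $\LL(e^{-3t/2})<0$.

{\rm (ii)} At an isolated fixed point, $\LL(w^{1/2})<0$, where $w$ is as in Lemma
\ref{lem:model}. As $t\to\infty$, $w\to0$ if the point is positive and $w\to\infty$ if
it is negative.

{\rm (iii)} At a Hopf point, $\LL(e^{-2t}-e^{-3t})<0<\LL(e^{-2t}+e^{-3t})$.
\end{lem}
\begin{proof}
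(i) By Lemma \ref{lem:ends}(ii),
$\LL(e^{-3t/2})=\bigl(-\frac34+O(e^{-2t})\bigr)e^{-3t/2}$.

(ii) By Lemmas \ref{lem:model}(ii) and \ref{lem:ends}(i),
\[
\LL(w^{1/2})=\bigl(-\tfrac14|\dif\log w|^2+O(e^{-2t})\bigr)w^{1/2}.
\]
Here $|\dif\log w|$ is bounded away from zero, since $\partial_t\log w=\pm2$.

(iii) The operator of the model is $\partial_t^2+2\partial_t+4\Delta_{S^2}$. Hence
$\LL(e^{-2t}\pm e^{-3t})=\pm3e^{-3t}+O(e^{-4t})$.
\end{proof}

\section{Monopoles with prescribed limits}\label{section:monopole}

From now on we assume that $M^4$ is not conformally flat, so that $\tau(M)>0$. Let $Q_+$
be the set of positive fixed points which are not Hopf points, let $Q_-$ be the set of
negative fixed points, and put $Q=Q_+\cup Q_-$.

Note that \emph{either there is a fixed surface or $Q_+$ is nonempty}. Otherwise,
\eqref{e:G} would give $n_+=n=\sum_{p\in Q_-}1/|a_pb_p|\leq n_-$, and so $\tau(M)\leq0$.

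\begin{prop}\label{prop:u}
Let a number $c_p>0$ be given for each $p\in Q_+$. Then there is a positive solution $u$
of $\LL u=0$ on $N^*$ with the following properties.

{\rm (i)} At each fixed surface, $u=1+O(e^{-3t/2})$.

{\rm (ii)} At each $p\in Q$, the function $u$ tends to a constant $c_p>0$, which is the
given one if $p\in Q_+$, and all its derivatives tend to zero.

{\rm (iii)} At each Hopf point, $u=c\,e^{-2t}\bigl(1+O(e^{-3t/2})\bigr)$ for some
constant $c>0$.

{\rm (iv)} If $c_p=1$ for all $p\in Q_+$, then $c_p\leq1$ for all $p\in Q_-$. These
inequalities are strict if $n>0$.
\end{prop}
\begin{proof}
For $T>t_0$, solve $\LL u_T=0$ on the compact domain $\{t\leq T\}\subseteq M^*$ with
constant boundary values. Take the value $1$ on the ends at fixed surfaces, $c_p$ on the
end at $p\in Q_+$, and $0$ on the other ends. The solution is unique, hence invariant.
It lies between $0$ and the largest boundary value. Thus a sequence $u_T$, with
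$T\to\infty$, converges smoothly on compact sets to a bounded solution $u\geq0$.

Apply the maximum principle on $\{t_0\leq t\leq T\}$ with the functions of Lemma
\ref{lem:barriers}. With $C$ independent of $T$, we obtain
\[
|u_T-1|\leq Ce^{-3t/2},\qquad|u_T-c_p|\leq Cw^{1/2},\qquad
u_T\leq C(e^{-2t}-e^{-3t})
\]
at the fixed surfaces, the points of $Q_+$ and the Hopf points, respectively. The same
bounds hold for $u$. The Schauder estimates then give (i), and also (ii) for $p\in Q_+$.
At least one end is of one of these two kinds, so $u$ is not identically zero. Hence
$u>0$ by the strong maximum principle.

Next, let $p\in Q_-$. Denote by $\mu_-(T)$ and $\mu_+(T)$ the minimum and maximum of $u$
on the slice $\{t=T\}$ of its end. Apply the maximum principle to
$\pm u-\delta w^{1/2}$, which tends to $-\infty$, and let $\delta\to0$. This gives
$\mu_-(T)\leq u\leq\mu_+(T)$ on $\{t\geq T\}$. In particular, $\mu_-$ is nondecreasing
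and $\mu_+$ is nonincreasing. Harnack's inequality for $u-\mu_-(T)$ on
$\{T\leq t\leq T+2\}$ gives
\[
\mu_+(T+1)-\mu_-(T)\leq C\bigl(\mu_-(T+1)-\mu_-(T)\bigr)\longrightarrow0\,.
\]
So $u$ tends to a constant $c_p\in[\mu_-(t_0),\mu_+(t_0)]$, and its derivatives tend to
zero by the Schauder estimates. This proves (ii).

Under the hypothesis of (iv) we have $u\leq1$. If $n>0$, then $u$ is not constant, so
$u<1$ everywhere and $c_p\leq\mu_+(t_0)<1$. This proves (iv).

It remains to prove (iii). For small $\varepsilon>0$, the function
$u-\varepsilon(e^{-2t}+e^{-3t})$ is a supersolution which is positive at $t=t_0$ and
tends to zero. Hence it is nonnegative. Thus $v=e^{2t}u$ is bounded above and below by
positive constants. Its derivatives are bounded, by the Schauder estimates. Lemmas
\ref{lem:model}(iii) and \ref{lem:ends}(i) now give
\begin{equation}\label{e:v}
\partial_t^2v-2\partial_tv+4\Delta_{S^2}v=O(e^{-2t})\,.
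\end{equation}

Let $\bar v(t)$ be the mean of $v$ over $S^2$. Then $(e^{-2t}\bar v')'=O(e^{-4t})$ and
$\bar v'$ is bounded. Hence $\bar v'=O(e^{-2t})$, and $\bar v=c+O(e^{-2t})$ with $c>0$.

Let $\xi(t)$ be the norm of $v-\bar v$ in $L^2(S^2)$. The first nonzero eigenvalue of
$-\Delta_{S^2}$ is $2$. So, by \eqref{e:v} and the Cauchy--Schwarz inequality,
\[
\xi''-2\xi'-8\xi\geq-Ce^{-2t}\qquad\text{wherever }\xi>0\,.
\]
The operator on the left multiplies $e^{-3t/2}$ by $-\frac{11}4$ and $e^t$ by $-9$. If
$A$ is large and $\delta>0$, the function $\xi-Ae^{-3t/2}-\delta e^t$ therefore has no
positive local maximum in $(t_0,\infty)$. It is negative at $t_0$ and tends to
$-\infty$, so it is nowhere positive. Letting $\delta\to0$ gives $\xi\leq Ae^{-3t/2}$.
Interior estimates for \eqref{e:v} turn these bounds into $v=c+O(e^{-3t/2})$.
\end{proof}

\begin{prop}\label{prop:energy}
For $u$ as in Proposition \ref{prop:u},
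\begin{equation}\label{e:energy}
\int_{N^*}|S_u|_{h_u}^2\vol_{h_u}
=2\pi\sum_{p\in Q}\frac1{a_pb_p}\Bigl(\frac{a_p^2+b_p^2}{c_p}+c_p\Bigr)\,.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:gauge}, $h_u$ is a Gauduchon gauge. We take all fluxes with respect to
$h_u$, through $\{t=T\}$. The fluxes of $\alpha_u$ over all the ends add up to zero. By
Lemma \ref{lem:Tod}, those of $Y_u$ add up to the integral of $|S_u|^2$ over
$\{t\leq T\}$. We let $T\to\infty$.

\emph{Hopf points.} Here $\alpha_u=O(e^{-3t/2})$ and
\begin{equation}\label{e:cone}
h_u=c^2e^{-4t}\bigl(\dif t^2+\tfrac14g_{S^2}+O(e^{-3t/2})\bigr)\,.
\end{equation}
Without the error term, this is the flat metric $\dif R^2+R^2g_{S^2}$, where
$R=\frac12ce^{-2t}$. Hence the Ricci tensor of $h_u$ and the tensor $S_u$, as covariant
tensors measured with $h$, are $O(e^{-3t/2})$. By \eqref{e:EW}, so is $u^2\Lambda_u$.
Therefore $u^2Y_u=O(e^{-3t})$. On one-forms, the star-operator of $h_u$ is $u$ times
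that of $h$. So the flux of $Y_u$ is bounded by a multiple of $e^{2T}e^{-3T}$, and tends
to zero. The flux of $\alpha_u$ also tends to zero.

\emph{Points $p\in Q$.} Here $(h_u,\alpha_u)$ converges, with all its derivatives, to
the linear model with its metric multiplied by $c_p^2$. This rescaling multiplies $Y$ by
$c_p^{-2}$, and the star-operator on one-forms by $c_p$. By Lemma \ref{lem:model}(i),
the fluxes of $\alpha_u$ and $Y_u$ tend, respectively, to
\[
-\frac{2\pi c_p}{a_pb_p}\qquad\text{and}\qquad\frac{2\pi(a_p^2+b_p^2)}{c_p\,a_pb_p}\;.
\]

\emph{Fixed surfaces.} Here $\alpha_u$, $S_u$ and $\Lambda_u+2$ are all
$O(e^{-3t/2})$, so $Y_u=\alpha_u+O(e^{-3t})$. The area of $\{t=T\}$ is bounded by a
multiple of $e^{2T}$. Thus the difference between the fluxes of $Y_u$ and $\alpha_u$
tends to zero. As the total flux of $\alpha_u$ is zero, the sum of the fluxes of $Y_u$
over these ends tends to $2\pi\sum_{p\in Q}c_p/a_pb_p$. If there are no such ends, the
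same argument shows that this last sum is zero.

Adding the contributions gives \eqref{e:energy}.
\end{proof}

\section{The signature inequality and the classification of semi-free circle actions}
\label{section:main}

We begin by describing the metrics which appear in the case of equality. Let $(N,\eta)$
be a complete oriented hyperbolic three-orbifold, of curvature $-1$, which is convex
cocompact and noncompact. For a nonsingular point $p\in N$, let $G_p$ be the Green's
function which tends to zero at infinity and satisfies $\Delta G_p=-2\pi\delta_p$. Near
$p$ it is asymptotic to $1/(2\dist(\cdot,p))$. Given distinct nonsingular points
$p_1,\dots,p_n$, consider
\begin{equation}\label{e:ansatz}
V=1+\sum_{i=1}^nG_{p_i}\,,\qquad\dif\theta=*_\eta\dif V\,,\qquad
\hg=V^2\eta+\theta^2.
\end{equation}

\begin{thm}[\cite{LeB-jdg}, \cite{LeB-ruled}, \cite{Kim}]\label{thm:LeBrun}
Suppose that $N$ is a manifold. Let $\theta$ be a connection form on a circle bundle
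over $N\setminus\{p_1,\dots,p_n\}$ which satisfies \eqref{e:ansatz}. Then the conformal
class of $\hg$ extends to a self-dual structure on a compact manifold, obtained by
adding one point over each $p_i$ and a copy of the conformal boundary of $N$. The circle
action extends to a semi-free action, and the signature is $n$. For $N=H^3$, the
manifold is $n\CP^2$, its conformal class contains a metric of positive scalar
curvature, and its twistor space is Moishezon.
\end{thm}

\begin{defn}
The circle action on $M^4$ is of \emph{hyperbolic type} if the orbit space, with the
images of the fixed surfaces removed, is an orbifold $(N,\eta)$ as above in such a way
that the images of the isolated fixed points are nonsingular points $p_i$, and the
metric $\hg$ and the form $\theta$ of \eqref{e:KK} satisfy \eqref{e:ansatz}.
\end{defn}

We now come to the main result.

\begin{thm}\label{thm:main}
Let $M^4$ be a compact connected self-dual manifold which is not conformally flat. Let a
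circle act on it effectively and conformally, with $n$ Hopf points. Then
\[
\tau(M)\geq n\,,
\]
with equality if and only if the action is of hyperbolic type.
\end{thm}
\begin{proof}
Take $u$ as in Proposition \ref{prop:u}, with $c_p=1$ for all $p\in Q_+$. Each Hopf
point contributes $3$ to the last sum in \eqref{e:G}. Hence
\[
6\pi\bigl(\tau(M)-n\bigr)=2\pi\sum_{p\in Q}\frac{a_p^2+b_p^2+1}{a_pb_p}\;.
\]
On subtracting \eqref{e:energy}, the points of $Q_+$ cancel, and we obtain
\begin{equation}\label{e:defect}
6\pi\bigl(\tau(M)-n\bigr)=\int_{N^*}|S_u|_{h_u}^2\vol_{h_u}
+2\pi\sum_{p\in Q_-}\frac{1-c_p}{|a_pb_p|}\Bigl(\frac{a_p^2+b_p^2}{c_p}-1\Bigr)\,.
\end{equation}
As $0<c_p\leq1$, every term on the right is nonnegative. This proves the inequality.

Suppose that the action is of hyperbolic type. By \eqref{e:ansatz}, the flux of
$\alpha=-*\dif\theta$ into each $p_i$ is $-2\pi$. By Lemmas \ref{lem:model}(i) and
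\ref{lem:ends}(i), every isolated fixed point is then a Hopf point. So $\tau(M)=n$ by
\eqref{e:G}.

Conversely, suppose that $\tau(M)=n$. Then $n>0$, so $c_p<1$ for every $p\in Q_-$. Thus
\eqref{e:defect} shows that $Q_-$ is empty and that $S_u=0$. By \eqref{e:G} we have
$n_+=n$. Hence every isolated fixed point is a Hopf point, and there is a fixed surface.
Put $\eta=h_u$.

\emph{The metric $\eta$ is hyperbolic.} On the end at a fixed surface,
\begin{equation}\label{e:funnel}
\eta=\dif t^2+e^{2t}k+O(e^{-3t/2})\,.
\end{equation}
So the Hessian of $e^t$ is $e^t\bigl(\eta+O(e^{-3t/2})\bigr)$, which is positive
definite for large $t$. Let $\gamma$ be a geodesic which starts far out in this end with
$\dif t(\dot\gamma)>0$. By convexity, $t\circ\gamma$ increases to infinity. As $S_u=0$,
the form $\alpha_u$ is dual to a Killing vector field, so $\alpha_u(\dot\gamma)$ is
constant along $\gamma$. It tends to zero, and hence vanishes.

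The admissible initial vectors fill an open half-space at each point far out in the end.
Thus $\alpha_u$ vanishes on an open set and, being Killing, on all of $N^*$. By
\eqref{e:EW}, $\eta$ is Einstein, and so has constant curvature. By \eqref{e:funnel},
the curvature is $-1$.

\emph{The metric $\eta$ extends over the Hopf points.} By \eqref{e:cone}, the end at a
Hopf point is completed by adding a single point $o$. This end is a simply connected
manifold, so it has a developing map $\Phi$ to $H^3$, and $\Phi$ extends continuously to
$o$. Any $x$ close to $o$ is joined to $o$ by a minimising geodesic, which $\Phi$ maps
to a geodesic of the same length. Hence $\dist(\Phi(x),\Phi(o))=\dist(x,o)$.

Therefore $\Phi$ is a proper local isometry, and so a covering, from a small punctured
ball about $o$ to a punctured ball in $H^3$. The former is connected, since each of its
points is joined within it to points with arbitrarily large $t$. The latter is simply
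connected. So $\Phi$ is an isometry between them.

Adding these $n$ points $p_i$ to $N^*$ gives a complete hyperbolic orbifold $(N,\eta)$
in which they are nonsingular. Cutting off the remaining ends at a large value of $t$
leaves a compact suborbifold with convex boundary. Hence $N$ is convex cocompact, and it
is noncompact.

\emph{The monopole.} Put $V=1/u$. Then $h=V^2\eta$. Also $\alpha=-\dif\log V$, since
$\alpha_u=0$. Thus \eqref{e:Lee} becomes $\dif\theta=*_\eta\dif V$, and $V$ is harmonic
with respect to $\eta$. It tends to $1$ at infinity. By Proposition \ref{prop:u}(iii)
and \eqref{e:cone}, it is asymptotic to $1/(2\dist(\cdot,p_i))$ at each $p_i$. So
$V-1-\sum_iG_{p_i}$ has removable singularities and tends to zero at infinity. By the
maximum principle it vanishes, which gives \eqref{e:ansatz}.
\end{proof}

\begin{cor}\label{cor:semifree}
A compact connected self-dual four-manifold with a semi-free conformal circle action is
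either conformally flat, or equivariantly conformally diffeomorphic to one of the
manifolds of Theorem \ref{thm:LeBrun}.

More generally, if $M^4$ is not conformally flat and every positive fixed point is a
Hopf point, then there are no negative fixed points and the action is of hyperbolic
type.
\end{cor}
\begin{proof}
If $n_+=n$, then $\tau(M)=n-n_-\leq n$, and Theorem \ref{thm:main} gives the second
assertion. A semi-free action has all its weights equal to $\pm1$, so $n_+=n$. Moreover,
$N$ is then a manifold and $M^*$ is a circle bundle over $N\setminus\{p_1,\dots,p_n\}$.

Let $(M',g')$ be the compactification of $M^*$ given by Theorem \ref{thm:LeBrun}, with
$g'$ invariant. We must identify it with $M$. The proof of Theorem \ref{thm:main}
applies to both $M$ and $M'$. It gives the same $\eta$ for both, namely the metric of
curvature $-1$ in the class of $h$ whose Levi-Civita connection is $D$.

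By \eqref{e:cone} and \eqref{e:funnel}, both $|X|_g$ and $|X|_{g'}$ are comparable to
$\dist_\eta(\cdot,p_i)^{1/2}$ near $p_i$, and to $\exp(-\dist_\eta(\cdot,x_0))$ near
infinity, where $x_0\in N$ is a base point. Hence $g'/g$ is bounded above and below on
$M^*$. The fixed sets have codimension at least two. So the identity of $M^*$ extends to
a bi-Lipschitz homeomorphism $M\to M'$ which is conformal almost everywhere. Such a map
is a smooth conformal diffeomorphism \cite{Fer}.
\end{proof}

\begin{cor}\label{cor:b1}
Let $M^4$ be as in Theorem \ref{thm:main}, with $b_1(M)=0$. Suppose that the action is
semi-free or, more generally, that $\tau(M)=n$. Then $M^4$ is $n\CP^2$ with one of
LeBrun's conformal structures. In particular, its intersection form is definite and it
has positive scalar curvature.
\end{cor}
\begin{proof}
The action is of hyperbolic type. The orbit space is a compact orientable topological
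three-manifold whose boundary is the union of the fixed surfaces. As the orbits are
connected, its fundamental group is a quotient of $\pi_1(M)$. So its first Betti number
is zero, and its boundary components are spheres.

Write $N=H^3/\Gamma$. The ends of $N$ contain no singular points. Hence a component of
the domain of discontinuity of $\Gamma$ is an unbranched covering of one of these
spheres. It is therefore the whole sphere at infinity, and $\Gamma$ is trivial. Thus the
action is semi-free, and Corollary \ref{cor:semifree} applies with $N=H^3$.
\end{proof}

Other choices of the constants $c_p$ give a further restriction on arbitrary actions.

\begin{prop}\label{prop:second}
Under the hypotheses of Theorem \ref{thm:main},
\[
\sum_{p\in Q_-}\sqrt{a_p^{-2}+b_p^{-2}}\;\leq\;\sum_{p\in Q_+}\sqrt{a_p^{-2}+b_p^{-2}}\;.
\]
\end{prop}
\begin{proof}
In \eqref{e:energy}, take $c_p=(a_p^2+b_p^2)^{1/2}$ for $p\in Q_+$. For $p\in Q_-$, use
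$(a_p^2+b_p^2)/c_p+c_p\geq2(a_p^2+b_p^2)^{1/2}$. The left-hand side of \eqref{e:energy}
is nonnegative, and the result follows.
\end{proof}

\begin{rem}
1) The inequality of Theorem \ref{thm:main} can be strict. On $\CP^2$, the action
$[z_0:e^{\mathrm{i}\phi}z_1:e^{2\mathrm{i}\phi}z_2]$ has two fixed points with weights
$(1,2)$ and one with weights $(1,-1)$. So $\tau=1$ and $n=0$.

2) The conformally flat case has to be excluded. The Hopf action on
$S^4=\C^2\cup\{\infty\}$ has $\tau=0$ and $n=1$.

3) By a theorem of Taubes \cite{Tau}, any compact oriented four-manifold admits a
self-dual metric after connected sum with sufficiently many copies of $\CP^2$. Suppose
that the manifold has a circle action with a fixed surface. Form the sums equivariantly
at points of the fixed surfaces, using the semi-free action on $\CP^2$. Each summand
increases both $\tau$ and $n$ by one. Hence, if $\tau<n$ at the start, none of the sums
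of positive signature has an invariant self-dual metric. This applies, for example, to
$\overline{\CP}{}^2$ with its semi-free action.
\end{rem}

\section{Constructions of self-dual metrics with prescribed orbit space}
\label{section:constr}

The connection in Theorem \ref{thm:LeBrun} exists if and only if the periods of
$*_\eta\dif V$ lie in $2\pi\Z$ (cf.\ \cite{LeB-ruled}, \cite{Kim}). We show that this
condition can always be met when $n$ is large. Together with Corollary
\ref{cor:semifree}, this determines the orbit spaces.

\begin{thm}\label{thm:orbit}
For a compact connected oriented three-manifold $\overline N$, the following assertions
are equivalent:

{\rm (i)} $\overline N$ is the orbit space of a semi-free conformal circle action on a
compact self-dual four-manifold which is not conformally flat;

{\rm (ii)} $\overline N$ is irreducible, has nonempty boundary, and $\pi_1(\overline N)$
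has no subgroup isomorphic to $\Z^2$.

Moreover, if these hold, then the signature in {\rm (i)} can be any sufficiently large
integer.
\end{thm}
\begin{proof}
If (i) holds, then the interior $N$ of $\overline N$ is a noncompact convex cocompact
hyperbolic manifold, by Corollary \ref{cor:semifree}. This gives (ii).

Conversely, assume (ii). By Thurston's hyperbolisation theorem for Haken manifolds (see
\cite{Kap}), $N$ has a convex cocompact hyperbolic metric whose conformal
compactification is $\overline N$; this is elementary for the ball and the solid torus.
By Theorem \ref{thm:LeBrun}, it suffices to find $n$ distinct points for which the
periods are integral.

Let $A_1,\dots,A_d$ be closed oriented surfaces which represent a basis of the free
group $H_2(N;\Z)$. For $p\notin A_j$, put
\[
f_j(p)=\frac1{2\pi}\int_{A_j}*_\eta\dif G_p\,.
\]
Moving $A_j$ across $p$ changes this number by $\pm1$. So $f=(f_1,\dots,f_d)$ defines a
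smooth map from $N$ to the torus $\R^d/\Z^d$. The periods of $*_\eta\dif V$ over small
spheres about the $p_i$ are $\pm2\pi$. Hence the condition to be met is
$\sum_if(p_i)=0$. If $d=0$ there is nothing to prove, so assume that $d>0$.

By the symmetry of the Green's function, $f_j(p)\to0$ as $p\to\infty$. Thus the integral
of $\dif f_j$ along a loop, or along an arc with both ends at infinity, is the
intersection number with $A_j$, up to a fixed sign. By Poincar\'e--Lefschetz duality,
the forms $\dif f_j$ are linearly independent. It follows that the map
$(x_1,\dots,x_d)\mapsto\sum_if(x_i)$ is a submersion on some nonempty open set
$U\subseteq N^d$. The image of $U$ contains a ball. So there is $q\geq3$ such that every
element of the torus is a sum of $q$ elements of this image.

Let $n\geq qd$. The solutions of $\sum_if(p_i)=0$ in $U^q\times N^{n-qd}$ then form a
nonempty submanifold $\mathscr{Z}$. Given indices $i\neq j$, one of the $q$ factors $U$
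contains neither $p_i$ nor $p_j$. The projection of $\mathscr{Z}$ which forgets this
factor is a submersion. Hence the closed subset $\{p_i=p_j\}$ is nowhere dense in
$\mathscr{Z}$. Therefore $\mathscr{Z}$ contains a configuration of $n$ distinct points.
\end{proof}

\end{document}
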